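\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[comma,sort&compress]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\De}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Kol}{Kol}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@\z@{-\fontdimen2\font}{\normalfont\itshape}}
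\makeatother

\begin{document}

\title{Zeros and normal approximation of conditional distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study independent random variables conditioned on an arbitrary system of discrete additive constraints. We show that two independent samples of such a law can be cut into minimal blocks which may be exchanged independently of each other. This gives a Lee--Yang theorem for conditional laws, and from it a Berry--Esseen bound with an absolute constant that holds for every value of the constraints and every choice of the underlying distributions. No local limit theorem and no non-degeneracy assumption is involved. Up to a logarithm, the bound extends to non-additive statistics and to high-temperature Gibbs measures. We also obtain a conditional central limit theorem without moment assumptions and a Stein operator for every such law, and we apply the results to log-linear models and random walk bridges.
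\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many laws arise from independent random variables by prescribing the value of one or several sums. Random walk bridges, canonical ensembles, balanced sampling designs and the null distributions of exact tests in log-linear models \citep{DS} are of this kind. \citet{CCC} proposed to approximate a conditional law through the transformations that leave the conditioning intact, so that its normalising constant never has to be computed. They carried out this programme for a one-dimensional filter and for bridges of nearest-neighbour walks, with arguments tailored to each example.

In this article we give a construction that works for every discrete additive conditioning. We use it to address the most basic approximation problem: when is a statistic of a conditioned sample close to normal, and how close is it? Let $\xi_1,\ldots,\xi_n$ be independent, let $\phi=\sum_j\phi_j(\xi_j)$ take values in a countable abelian group, and let $W=\sum_jf_j(\xi_j)$ be real. We prove that for every value $e$ of positive probability
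\begin{equation}\label{eq:intro}
\sup_{u\in\R}\big|P(W\le m+u\sigma\mid\phi=e)-\Phi(u)\big|\le 22\,\frac{\|W\|_*}{\sigma}.
\end{equation}
Here $m$ and $\sigma^2>0$ are the conditional mean and variance of $W$, and $\|W\|_*$ is the largest change of $W$ under a minimal modification of the sample that preserves $\phi$. There is no other hypothesis.

For instance, if $\phi_j\in\{0,\ldots,a\}^d$ and $f_j\in[0,1]$, then $\|W\|_*\le(2da+1)^d$. With $a$ and $d$ fixed, $W$ is therefore asymptotically normal as soon as its conditional variance diverges, no matter how $n$, $e$ and the laws of the $\xi_j$ vary.

\subsection{Generalities on conditional limit theorems}
For $\phi\in\Z^d$, the classical route starts from
\[
E\big[\e^{\ii\theta W}\mid\phi=e\big]=\frac{\int_{[-\pi,\pi]^d}E\big[\e^{\ii\theta W+\ii\langle u,\phi-e\rangle}\big]\De u}{\int_{[-\pi,\pi]^d}E\big[\e^{\ii\langle u,\phi-e\rangle}\big]\De u}
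\]
and estimates both integrals as in the local limit theorem. We refer to \citet{Steck}, \citet{Holst} and \citet{Janson}, to \citet{KLP} for Berry--Esseen bounds, and to \citet{DT77} for the corresponding approach to Gibbs measures. Stein's method has been applied by \citet{DeyTerlov} to pairs $(W,\phi)$ that are asymptotically jointly Gaussian, and by \citet{DJ} to conditioned random walks. These results need the law of $\phi$ to be regular around $e$. This may fail when the summands are very inhomogeneous, or when $e$ is close to the boundary of the range of $\phi$, as for a table with some small margins. Criteria that allow for such situations are classical for a single cardinality constraint \citep{Hajek} and for $2\times2$ tables \citep{KouYing}.

A different route deduces normal approximation from the absence of complex zeros of $t\mapsto E[\e^{tW}]$; see \citet{LPRS} and, for sharp results, \citet{MS}. For conditional laws the difficulty is to locate the zeros, since the numerator above is an oscillatory integral. Zero-free regions are known when one prescribes the cardinalities of the parts of a partition \citep{BS,AASV}. We are not aware of an earlier result of this type, or of a bound like \eqref{eq:intro}, for general linear constraints.

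\subsection{Outline of the method}
The argument has three steps.
\begin{enumerate}[label=\Alph*)]
\item Take two independent samples $X,Y$ of the conditional law. Call a set of indices \emph{balanced} if exchanging $X$ and $Y$ on it preserves $\phi$, and a \emph{block} if it is minimal with this property. Split $\{1,\ldots,n\}$ along a uniformly chosen balanced subset, and repeat inside each part until only blocks remain. The probability of any outcome is unchanged when one of the final blocks is exchanged. Hence the blocks are oriented by independent fair coins (Theorem~\ref{thm:switch}).
\item For complex $W$, the number $|E[\e^{W}\mid\phi=e]|^2$ is the mean of $\e^{W(X)+\overline{W(Y)}}$. We average over the coins first. The result is a partition function of \emph{unconstrained} independent signs, and it is real, because turning all coins conjugates it. As long as it does not vanish, it stays positive. Thus no cancellation occurs in the remaining average (Theorem~\ref{thm:zeros}).
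\item The absence of zeros yields bounds on all cumulants in terms of the conditional variance (Theorems~\ref{thm:additive} and~\ref{thm:local}).
\end{enumerate}

Exchanging parts of two samples is an old idea, found in the switching lemma of \citet{GHS} and in the encodings of \citet{JS}. The property in A) is an analogue of the windability of \citet{McQ}, in which blocks have at most two elements. Our contribution here is that it holds for every additive conditioning. In B) we use an induction in the style of \citet{Barvinok}. Step C) adapts a reflection argument of \citet{MS} and a coefficient bound of \citet{Rog}.

\subsubsection*{Conditional equivalence}
Different product measures may share a conditional law, and \citet{CCC} require a good bound not to distinguish between them. Ours do not: the blocks depend only on the set $\{\phi=e\}$, and $\sigma$ only on the conditional law.

\subsection{A toy example: a sample of fixed size}
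Let the $\xi_j$ be Bernoulli variables with arbitrary parameters, conditioned on their sum, and let $W=\sum_jv_j\xi_j$. A block is either an index where $X$ and $Y$ agree, or a pair $\{i,j\}$ with $X_i=Y_j=1$ and $X_j=Y_i=0$. Step A) matches the two kinds of disagreement uniformly at random, and step B) reads
\[
\big|E\big[\e^{(s+\ii\theta)W}\mid\phi=e\big]\big|^2=\bbE\Big[\e^{s(W(X)+W(Y))}\prod_{\{i,j\}\text{ matched}}\cos\big(\theta(v_i-v_j)\big)\Big].
\]
The right-hand side is positive and non-increasing in $\theta\ge0$ as long as $\theta\max_{i,j}|v_i-v_j|<\pi/2$. This monotonicity is all that is needed for \eqref{eq:intro}. With several constraints there is no evident matching, and the random splitting takes its place.

\medskip
\paragraph{Structure of the paper.} Section~\ref{sec:switch} constructs the blocks. Section~\ref{sec:normal} contains the main results, which are stated in Subsection~\ref{subsec:main} and proved in the subsections after it. Section~\ref{sec:bridges} treats log-linear models, random walk bridges and the Stein operator. A lemma on independent signs is proved in Appendix~\ref{app}.

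\section*{Notation}
We write $[n]:=\{1,\ldots,n\}$ and $\N_0:=\{0,1,\ldots\}$. The standard normal distribution function is $\Phi$. If a real random variable $W$ has mean $m$ and variance $\sigma^2\in(0,\infty)$, we set
\[
\Kol(W):=\sup_{u\in\R}|\bbP(W\le m+u\sigma)-\Phi(u)|,
\]
and $\kappa_k$ denotes its $k$-th cumulant. All functions are assumed measurable.

\section{Switching blocks}\label{sec:switch}
\subsection{Setup and main result}
\paragraph{The model.} For $j\in[n]$ let $(E_j,\mu_j)$ be a standard Borel probability space, and let $\phi_j$ map $E_j$ to a countable abelian group $G$. Set
\[
\Omega:=\prod_jE_j,\qquad P:=\bigotimes_j\mu_j,\qquad\phi(x):=\sum_j\phi_j(x_j).
\]
Fix $e\in G$ such that the fibre $\Omega_e:=\{\phi=e\}$ has positive probability. We write $P_e:=P(\cdot\mid\Omega_e)$, with expectation $E_e$.

\paragraph{Blocks.} For $x,y\in\Omega$ and $B\subseteq[n]$ put
\[
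z(B)=z_{x,y}(B):=\sum_{j\in B}\big(\phi_j(x_j)-\phi_j(y_j)\big).
\]
The set $B$ is \emph{balanced} for $(x,y)$ if $z(B)=0$. A \emph{block} is a minimal non-empty balanced set. We denote by $(x^B,y^B)$ the pair obtained by exchanging $x_j$ and $y_j$ for all $j\in B$. If $x,y\in\Omega_e$, then $[n]$ is balanced, and $x^B,y^B\in\Omega_e$ exactly when $B$ is balanced. Let
\[
\Gamma:=\max\{|B|:\ B\text{ is a block of some }(x,y)\in\Omega_e\times\Omega_e\}.
\]
The following bound is standard in integer programming; see \citet{EW}.

\begin{lemma}\label{lem:size}
If $G=\Z^d$ and every $\phi_j$ takes values in $\{0,\ldots,a\}^d$, then $\Gamma\le(2da+1)^d$. If $G$ is finite, then $\Gamma\le|G|$.
\end{lemma}
\begin{proof}
In any ordering of a block $B$, the $|B|$ partial sums of the differences $\phi_j(x_j)-\phi_j(y_j)$ are distinct, by minimality. This settles the finite case. By the Steinitz lemma \citep{GS}, vectors of norm at most $a$ in $\R^d$ with sum zero can be ordered so that all partial sums have norm at most $da$. Apply this to the supremum norm.
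\end{proof}

\paragraph{Main result.} From now on $X$ and $Y$ are independent with law $P_e$.

\begin{theorem}\label{thm:switch}
There is a random partition $\Pi$ of $[n]$ into blocks of $(X,Y)$ with the following property. For every partition $\cP$ of $[n]$ and every $B\in\cP$, the measure $\bbP((X,Y)\in\cdot\,,\ \Pi=\cP)$ is invariant under $(x,y)\mapsto(x^B,y^B)$.
\end{theorem}

We shall mostly use this in the following form. Given $(X,Y,\Pi)$, let $\eps=(\eps_B)_{B\in\Pi}$ be independent uniform signs, with expectation $E_\eps$. Let $(X^\eps,Y^\eps)$ be obtained by exchanging $X$ and $Y$ on the blocks with $\eps_B=-1$. Then
\begin{equation}\label{eq:coins}
(X^\eps,Y^\eps,\Pi)\overset{\mathrm{law}}{=}(X,Y,\Pi),\qquad\text{and}\qquad Y^\eps=X^{-\eps}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:switch}}
Given $x,y\in\Omega_e$ and $I\subseteq[n]$, let $q(I)$ be the number of balanced subsets of $I$. A non-empty balanced set $I$ is a block if and only if $q(I)=2$.

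Start from the trivial partition $\{[n]\}$. Whenever a part $I$ is not a block, choose uniformly one of its $q(I)-2$ balanced subsets $T\ne\emptyset,I$, and replace $I$ by the two balanced sets $T$ and $I\setminus T$. The procedure ends with a partition $\Pi$ into blocks. Let $p(\cP\mid x,y)$ be the probability that it ends with $\cP$.

A run of the procedure is recorded by a binary tree of sets. Its root is $[n]$, and each internal node is the disjoint union of its two unordered children. A given tree has probability
\begin{equation}\label{eq:tree}
\prod_{I\text{ internal node}}\frac{2}{q(I)-2}
\end{equation}
if all its nodes are balanced and $q=2$ on all its leaves. Otherwise it has probability zero. The number $p(\cP\mid x,y)$ is the sum of these probabilities over the trees whose set of leaves is $\cP$.

Fix $B\in\cP$. Suppose that $B$ is balanced for $(x,y)$, and let $z'$ and $q'$ refer to the pair $(x^B,y^B)$. Let $I$ be a node of a tree with leaves $\cP$, so that $I$ is either disjoint from $B$ or contains it. In the first case $z'=z$ on the subsets of $I$. In the second case, for every $T\subseteq I$,
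\[
z'(T)=z(T\setminus B)-z(T\cap B)=z(T\triangle B)-z(B)=z(T\triangle B),
\]
and $T\mapsto T\triangle B$ is a bijection of the subsets of $I$. In both cases $z'(I)=z(I)$ and $q'(I)=q(I)$. So every such tree has the same probability for the two pairs, and
\[
p(\cP\mid x^B,y^B)=p(\cP\mid x,y).
\]

Finally, the exchange on $B$ preserves the measure $P\otimes P$. It also preserves the set of pairs in $\Omega_e\times\Omega_e$ for which $B$ is balanced, and $p(\cP\mid\cdot)$ vanishes on all other pairs of $\Omega_e\times\Omega_e$. It therefore preserves $p(\cP\mid x,y)\,P_e(\De x)P_e(\De y)$. \qed

\section{Zeros and normal approximation}\label{sec:normal}
\subsection{Setup and main results}\label{subsec:main}
\paragraph{The statistics.} A function $W$ on $\Omega$ is \emph{additive} if $W(x)=\sum_jf_j(x_j)$. In this case we set
\[
\Delta_B(x,y):=\sum_{j\in B}\big(f_j(x_j)-f_j(y_j)\big),\qquad\|W\|_*:=\sup|\Delta_B(x,y)|,
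\]
where the supremum runs over $x,y\in\Omega_e$ and over the blocks $B$ of $(x,y)$. Clearly $\|W\|_*\le\Gamma\max_j\operatorname{osc}f_j$. Moreover $W$ is bounded on $\Omega_e$ when $\|W\|_*$ is finite, because $[n]$ is a disjoint union of blocks.

More generally, $W$ has \emph{order $r$} if it is given as $W=\sum_AW_A$, where $A$ runs over the non-empty subsets of $[n]$ with at most $r$ elements and $W_A$ is a bounded function of $(x_j)_{j\in A}$. We then set
\[
J(W):=\max_j\sum_{A\ni j}\|W_A\|_\infty,\qquad M(W):=\sum_A\|W_A\|_\infty\le nJ(W).
\]

\paragraph{Main results.} We begin with the zeros.

\begin{theorem}\label{thm:zeros}
Let $W$ be complex valued. Then $E_e[\e^W]\ne0$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $W$ is additive, bounded on $\Omega_e$, and $\|\Ima W\|_*<\pi/2$;
\item $W$ has order $r$ and $J(W)\le1/(4r\Gamma)$.
\end{enumerate}
\end{theorem}

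\begin{theorem}\label{thm:additive}
Let $W$ be real and additive, with $\|W\|_*<\infty$ and variance $\sigma^2>0$ under $P_e$. Then, under $P_e$,
\[
\Kol(W)\le22\,\frac{\|W\|_*}{\sigma}.
\]
\end{theorem}

The next result allows interactions, both in the statistic and in the measure.

\begin{theorem}\label{thm:local}
Let $H$ and $W$ be real of order $r$, with $J(H)\le1/(8r\Gamma)$. Let $Q$ be the probability measure proportional to $\e^HP_e$, and suppose that $W$ has variance $\sigma^2>0$ under $Q$. Put $K:=8r\Gamma J(W)$ and $M:=M(W)$. Then, under $Q$,
\[
\Kol(W)\le528\,\frac K\sigma\,\log\frac{256MK}{\sigma^2}.
\]
In particular $\Kol(W)\le528\,(K/\sigma)\log(32n)$.
\end{theorem}

For unbounded summands, or unbounded blocks, there is a qualitative statement. It extends the classical fact that a sum of independent variables is asymptotically normal when its largest term is negligible.

\begin{theorem}\label{thm:lindeberg}
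Consider a sequence of models, indexed by $k$, each with a real additive statistic $W_k$. Let $m_k$ be a median of $W_k(X)$, and let $b_k>0$ be a median of $|W_k(X)-W_k(Y)|$. If
\[
b_k^{-1}\max_{B\in\Pi}|\Delta_B(X,Y)|\longrightarrow0\quad\text{in probability},
\]
then $(W_k(X)-m_k)/b_k$ converges in law to $\mathcal N(0,\tau^2)$, where $\tau=1/(\sqrt2\,\Phi^{-1}(3/4))$.
\end{theorem}

When $\Gamma$ stays bounded, it is enough that $b_k^{-1}\max_j|f_j(X_j)-f_j(Y_j)|\to0$ in probability.

\begin{remark}[The bounds are sharp]
Take $k$ groups of $\Gamma$ fair bits, constrained to be equal within each group, and let $W$ be the number of ones. Then $W/\Gamma$ is binomial, $\|W\|_*=\Gamma$ and $\sigma=\Gamma\sqrt k/2$. Since $W$ has an atom of order $k^{-1/2}$, Theorem~\ref{thm:additive} is optimal up to its constant. Since $E_e[\e^{\ii\pi W/\Gamma}]=0$, the number $\pi/2$ in Theorem~\ref{thm:zeros}(i) cannot be replaced by anything larger than $\pi$.
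\end{remark}

\begin{remark}[Two examples]
Consider a spin system with $n$ sites, bounded spins and a weak finite-range interaction, conditioned on a fixed number of conserved quantities with bounded integer summands. The conserved values are arbitrary. So is the external field, which can be absorbed in the $\mu_j$. For a sum of bounded local observables with variance of order $n$, Theorem~\ref{thm:local} gives the rate $n^{-1/2}$, with no logarithm.

Next, consider a graph on $v$ vertices with independent edges of arbitrary probabilities, conditioned on the number of edges in each of $d$ given sets of pairs, which may overlap. The number of triangles has $r=3$ and $J\le v$. So $\Kol(W)\le C_d\,v\log v/\sigma$, with $C_d$ depending only on $d$.
\end{remark}

\begin{remark}[Scope]
The bounds are informative when blocks have a small effect compared with $\sigma$. They do not give the known limit theorems for random permutations or for dense graphs with given degrees, where blocks can be long cycles. We do not know whether the logarithm in Theorem~\ref{thm:local} is needed.
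\end{remark}

\subsection{Proof of Theorem~\ref{thm:zeros}}
By independence and \eqref{eq:coins},
\begin{equation}\label{eq:square}
\big|E_e[\e^W]\big|^2=\bbE\big[E_\eps[\e^{U(\eps)}]\big],\qquad U(\eps):=W(X^\eps)+\overline{W(X^{-\eps})}.
\end{equation}
It suffices to show that the inner expectation is always positive. If $W$ is additive, then
\[
U(\eps)=\Rea W(X)+\Rea W(Y)+\ii\sum_{B\in\Pi}\eps_B\Ima\Delta_B,
\]
where $\Delta_B=\Delta_B(X,Y)$. Hence
\begin{equation}\label{eq:cos}
\big|E_e[\e^W]\big|^2=\bbE\Big[\e^{\Rea W(X)+\Rea W(Y)}\prod_{B\in\Pi}\cos(\Ima\Delta_B)\Big],
\end{equation}
which proves (i). For (ii) we need a fact about independent signs, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:cube}
Let $U=\sum_\alpha U_\alpha$ be a finite sum of complex functions of finitely many independent uniform signs. Suppose that $U_\alpha$ depends only on the signs in a set $A_\alpha$ with $|A_\alpha|\le r$, and that $\sum_{\alpha:\,i\in A_\alpha}\|U_\alpha\|_\infty\le1/(2r)$ for every $i$. Then $E_\eps[\e^U]\ne0$.
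\end{lemma}

Fix $(X,Y,\Pi)$, and write $U=\sum_AU_A$ with $U_A(\eps):=W_A(X^\eps)+\overline{W_A(X^{-\eps})}$. The term $U_A$ depends only on the signs of the at most $r$ blocks that meet $A$. For every block $B$,
\[
\sum_{A:\,A\cap B\ne\emptyset}\|U_A\|_\infty\le2|B|\,J(W)\le\frac1{2r}.
\]
By Lemma~\ref{lem:cube}, the continuous function $t\mapsto E_\eps[\e^{tU}]$ has no zero on $[0,1]$. It is real, because $U(-\eps)=\overline{U(\eps)}$, and it equals $1$ at $t=0$. So it is positive at $t=1$. \qed

\subsection{Proof of Theorem~\ref{thm:additive}}
The following lemma is the common last step of the two quantitative theorems.

\begin{lemma}\label{lem:cumulants}
Let $W$ be a bounded real random variable with variance $\sigma^2>0$, and let $\delta>0$. Suppose that $\bbE[\e^{tW}]\ne0$ for all complex $|t|\le\delta$, and that $\psi(t):=\log\bbE[\e^{tW}]$, with $\psi(0)=0$, satisfies
\begin{equation}\label{eq:herglotz}
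\Ima\psi'(t)\ge-\sigma^2\Ima t\qquad\text{for }|t|=\delta,\ \Ima t>0.
\end{equation}
Then $|\kappa_k|\le2\,k!\,\sigma^2\delta^{2-k}$ for all $k\ge3$, and $\Kol(W)\le33/(\delta\sigma)$.
\end{lemma}
\begin{proof}
The function $F(t):=\psi'(t)+\sigma^2t=\sum_kc_kt^k$ has real coefficients, with $c_1=2\sigma^2$ and $c_k=\kappa_{k+1}/k!$ for $k\ge2$. For $k\ge1$,
\[
c_k\delta^k=\frac2\pi\int_0^\pi\Ima F(\delta\e^{\ii\vartheta})\sin(k\vartheta)\,\De\vartheta.
\]
On $(0,\pi)$ we have $\Ima F(\delta\e^{\ii\vartheta})\ge0$ and $|\sin k\vartheta|\le k\sin\vartheta$. Hence $|c_k|\delta^k\le kc_1\delta$, which gives the bound on the cumulants.

Let $\chi$ be the characteristic function of $(W-\bbE W)/\sigma$, and let $L:=1/(\delta\sigma)$. For $|s|\le T:=1/(9L)$,
\[
\Big|\log\chi(s)+\frac{s^2}2\Big|\le2s^2\sum_{k\ge3}(L|s|)^{k-2}\le\frac94L|s|^3\le\frac{s^2}4,
\]
and so $|\chi(s)-\e^{-s^2/2}|\le\frac94L|s|^3\e^{-s^2/4}$. Esseen's smoothing inequality \citep[Section XVI.3]{Feller} yields
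\[
\Kol(W)\le\frac1\pi\int_{-T}^T\frac{|\chi(s)-\e^{-s^2/2}|}{|s|}\De s+\frac{24}{\pi\sqrt{2\pi}\,T}\le\Big(\frac9{\sqrt\pi}+\frac{216}{\pi\sqrt{2\pi}}\Big)L\le33L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Since $\sigma>0$, we have $\|W\|_*>0$. By Theorem~\ref{thm:zeros}(i), $\psi(t)=\log E_e[\e^{tW}]$ is analytic in the strip $|\Ima t|<\pi/(2\|W\|_*)$. By \eqref{eq:cos},
\[
\e^{2\Rea\psi(s+\ii\theta)}=\bbE\Big[\e^{s(W(X)+W(Y))}\prod_{B\in\Pi}\cos(\theta\Delta_B)\Big].
\]
For $0\le\theta<\pi/(2\|W\|_*)$, every cosine is positive and non-increasing in $\theta$. Therefore $\Ima\psi'=-\partial_\theta\Rea\psi\ge0$ in the upper half of the strip. Apply Lemma~\ref{lem:cumulants} with $\delta=3/(2\|W\|_*)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
For $|t|\le1/K$ we have $J(H+tW)\le1/(4r\Gamma)$. By Theorem~\ref{thm:zeros}(ii), $\psi(t):=\log E_Q[\e^{tW}]$ is analytic in this disc, and there $\Rea\psi\le M/K$. Carath\'eodory's inequality states that if $\psi(0)=0$ and $\Rea\psi\le C$ on a disc of radius $R$ around $0$, then the $k$-th Taylor coefficient of $\psi$ has modulus at most $2CR^{-k}$. Thus $|\kappa_k|\le2\,k!\,MK^{k-1}$, and in particular
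\begin{equation}\label{eq:crude}
\sigma^2\le4MK,\qquad|\psi'(t)|\le8M\quad\text{for }|t|\le\frac1{2K}.
\end{equation}

We no longer have exact monotonicity in $\theta$. Following \citet{MS}, we recover it up to an exponentially small error. Set $u(s,\theta):=\Rea\psi(s+\ii\theta)$ and $\rho:=1/(4K)$, and fix $0<a\le\rho/2$. On the rectangle $[-\rho,\rho]\times[0,a]$ consider the harmonic functions
\[
h(s,\theta):=u(s,a-\theta)-u(s,a+\theta),\qquad\beta(s,\theta):=32Ma\,\sin(\theta/a)\,\frac{\cosh(s/a)}{\cosh(\rho/a)}.
\]
All the points at which $u$ is evaluated lie in the disc $|t|\le1/(2K)$. We check the sign of $h+\beta$ on the boundary.
\begin{itemize}
\item For $\theta=0$, both functions vanish.
\item For $\theta=a$, both are non-negative, since $|E_Q[\e^{(s+2\ii a)W}]|\le E_Q[\e^{sW}]$.
\item For $s=\pm\rho$, we have $|h|\le16M\theta\le\beta$, by \eqref{eq:crude} and $\sin x\ge x/2$ on $[0,1]$.
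\end{itemize}
By the maximum principle $h+\beta\ge0$ on the rectangle, so $\partial_\theta(h+\beta)\ge0$ at $\theta=0$. Since $\partial_\theta h(s,0)=2\Ima\psi'(s+\ii a)$, we obtain for $|s|\le\rho/2$
\begin{equation}\label{eq:almost}
\Ima\psi'(s+\ii a)\ge-16M\,\frac{\cosh(s/a)}{\cosh(\rho/a)}\ge-32M\e^{-\rho/(2a)}.
\end{equation}

Now put $\ell:=2\log(256MK/\sigma^2)$, which exceeds $1$ by \eqref{eq:crude}, and $\delta:=\rho/(2\ell)=1/(8K\ell)$. The function $a\mapsto a^{-1}\e^{-\rho/(2a)}$ increases on $(0,\rho/2]$. So if $|s+\ii a|=\delta$ and $a>0$, then \eqref{eq:almost} gives
\[
\frac{\Ima\psi'(s+\ii a)}{a}\ge-\frac{32M}{\delta}\e^{-\ell}=-256MK\,\ell\e^{-\ell}\ge-256MK\e^{-\ell/2}=-\sigma^2.
\]
This is \eqref{eq:herglotz}, and Lemma~\ref{lem:cumulants} gives $\Kol(W)\le264K\ell/\sigma$, the first assertion. The second one is trivial if $\sigma<K$. If $\sigma\ge K$, it follows from $MK/\sigma^2\le M/K\le n/8$. \qed

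\subsection{Proof of Theorem~\ref{thm:lindeberg}}
We drop the index $k$ and rescale so that $b_k=1$. Write $W=W(X)$, $W'=W(Y)$ and
\[
S:=W+W',\qquad D:=\sum_{B\in\Pi}\eps_B\Delta_B,\qquad V:=\sum_{B\in\Pi}\Delta_B^2,\qquad\Delta^*:=\max_{B\in\Pi}|\Delta_B|.
\]
By \eqref{eq:coins}, $(S,D)$ has the law of $(W+W',W-W')$.

\paragraph{Tightness.} Since $\bbP(|W-W'|\le1)\ge1/2$, we may add a constant to the statistic so that $\bbP(|W|\le1)\ge1/2$. The classical Berry--Esseen theorem, applied to the signs, shows that for any interval $I$ and on $\{V>0\}$
\begin{equation}\label{eq:anti}
\bbP(D\in I\mid X,Y,\Pi)\le\frac{|I|/2+2\Delta^*}{\sqrt V}.
\end{equation}
Let $R>0$. Using \eqref{eq:anti} on $\{V>R\}$ and Chebyshev's inequality on $\{V\le R\}$, we find
\[
\tfrac12\,\bbP(|W'|>R+1)\le\bbP(|S+D|\le2,\ |D|>R)\le\bbP(\Delta^*>1)+\frac4{\sqrt R}+\frac1R.
\]
Hence $W$ is tight along the sequence, and so are $S$ and $D$. By \eqref{eq:anti} again, $V$ is tight.

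\paragraph{Identification of the limit.} Pass to a subsequence along which $W$ converges in law to some $\mu$, and $(S,V)$ to some $(S_\infty,V_\infty)$. As $\Delta^*\to0$ and $V$ is tight,
\[
\bbE\big[\e^{\ii\alpha S+\ii\theta D}\big]=\bbE\Big[\e^{\ii\alpha S}\prod_{B\in\Pi}\cos(\theta\Delta_B)\Big]\longrightarrow\bbE\big[\e^{\ii\alpha S_\infty-\theta^2V_\infty/2}\big].
\]
So two independent variables with law $\mu$ have the following property: given their sum, their difference is a mixture of centred normal laws. The property persists if we add independent standard normal variables to both, and the variances in the mixture are then at least $2$.

Let $p$ be the smooth positive density of $\mu*\mathcal N(0,1)$. We have shown that for almost every $s$ there is a finite measure $\nu_s$ on $[0,\infty)$ with
\[
p(s+\sqrt u)\,p(s-\sqrt u)=\int\e^{-uv}\,\nu_s(\De v),\qquad u\ge0.
\]
A Laplace transform is non-increasing and log-convex. With $l:=\log p$, the logarithm of the left-hand side is
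\[
2l(s)+l''(s)\,u+\tfrac1{12}\,l''''(s)\,u^2+o(u^2),\qquad u\downarrow0.
\]
Hence $l''\le0$ and $l''''\ge0$ almost everywhere, and by continuity everywhere. A convex function on $\R$ that is bounded above is constant, so $l''$ is constant. Thus $p$ is Gaussian, and dividing characteristic functions shows that $\mu$ is normal, possibly degenerate.

By the portmanteau theorem, $1$ is a median of the absolute difference of two independent samples of $\mu$. This forces the variance of $\mu$ to be $\tau^2$. The medians of $W$ then converge to the mean of $\mu$ along the subsequence, and the claim follows. \qed

\section{Log-linear models and random walk bridges}\label{sec:bridges}
\subsection{Setting and notation}
Consider a walk on an abelian group which starts at $0$ and jumps by $a_i$ at rate $\lambda_i(t)$, for $i\in[m]$ and $t\in[0,1]$. Assume that $\Lambda_i:=\int_0^1\lambda_i\in(0,\infty)$. We identify a path with the sets $\eta_1,\ldots,\eta_m$ of its jump times of each type, and put $N_i:=|\eta_i|$. Let $P^\lambda_e$ be the law of the bridge to a reachable point $e$.

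Under $P^\lambda_e$, the vector $N$ has weights proportional to $\prod_i\Lambda_i^{x_i}/x_i!$ on the set $\{x\in\N_0^m:\sum_ix_ia_i=e\}$. This is the conditional distribution of the cell counts in a log-linear model. Given $N$, the jump times are independent, those of type $i$ having density $\lambda_i/\Lambda_i$.

Write $u\sqsubseteq g$ if $u_ig_i\ge0$ and $|u_i|\le|g_i|$ for all $i$. The \emph{Graver basis} $\cG$ is the finite symmetric set of $\sqsubseteq$-minimal non-zero solutions of $\sum_ig_ia_i=0$ in $\Z^m$; see \citet{ADP} for its role in statistics. It depends neither on the rates nor on $e$.

\paragraph{Reduction to finitely many variables.} Give each type $k$ independent sites. A site of type $i$ is occupied with odds $\Lambda_i/k$, and then carries a time with density $\lambda_i/\Lambda_i$. It contributes $a_i$ to $\phi$ if it is occupied, and $0$ otherwise. Let $P^\lambda_{e,k}$ be the law of this model given $\phi=e$, for large $k$. The path that it defines has a density with respect to $P^\lambda_e$ proportional to $\prod_i\prod_{j<N_i}(1-j/k)^+$, and this product increases to $1$. Therefore
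\begin{equation}\label{eq:limit}
E^\lambda_{e,k}[F]\longrightarrow E^\lambda_e[F]\qquad\text{for every $P^\lambda_e$-integrable function $F$ of the path.}
\end{equation}

\begin{lemma}\label{lem:blocks}
In this model, exchanging a block $B$ either leaves $N$ unchanged, and then $|B|\le2$, or changes $N$ by some $g\in\cG$, and then $|B|=\|g\|_1$.
\end{lemma}
\begin{proof}
A site which is occupied in both samples, or in neither, is balanced. So is a pair of sites of one type, of which one is occupied only in $x$ and the other only in $y$. A block containing such a set is equal to it. Any other block changes $N$ by a non-zero solution $g$ with $\|g\|_1=|B|$. A non-zero solution $u\sqsubseteq g$ with $u\ne g$ would give a smaller balanced set, so $g\in\cG$.
\end{proof}

\subsection{Normal approximation}
\begin{cor}\label{cor:poisson}
For all rates and every endpoint, the following hold under $P^\lambda_e$, provided that the variance $\sigma^2$ of $W$ is positive.
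\begin{enumerate}[label=(\roman*)]
\item If $W=\langle v,N\rangle$ with $v\in\R^m$, then $\Kol(W)\le22\,\sigma^{-1}\max_{g\in\cG}|\langle v,g\rangle|$.
\item If $W=\sum_i\sum_{t\in\eta_i}f_i(t)$ with $|f_i|\le1$, then $\Kol(W)\le22\,\sigma^{-1}\max\{2,\max_{g\in\cG}\|g\|_1\}$.
\end{enumerate}
\end{cor}
\begin{proof}
In the model with $k$ sites per type, $W$ is additive, and Lemma~\ref{lem:blocks} bounds $\|W\|_*$ by the maximum in the statement. Apply Theorem~\ref{thm:additive}. By \eqref{eq:limit}, the law of $W$ and its first two moments converge as $k\to\infty$.
\end{proof}

\begin{remark}[Exact tests]
Fix a log-linear model and an integer vector $v$. Along any sequence of margins and parameters, $\langle v,N\rangle$ is asymptotically normal if and only if its conditional variance diverges. Sufficiency is (i), and necessity holds because the statistic is integer valued. For $2\times2$ tables this is the theorem of \citet{KouYing}.
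\end{remark}

\subsection{The Stein operator and the distance between bridges}
We return briefly to the general model of Section~\ref{sec:switch}, and define
\[
\mathcal Af(x):=\bbE\Big[\sum_{B\in\Pi}\big(f(X^B)-f(X)\big)\,\Big|\,X=x\Big].
\]
By Theorem~\ref{thm:switch}, this generator is reversible for $P_e$. Every bounded additive $W$ satisfies $\mathcal AW=-(W-E_e[W])$, since $\sum_{B\in\Pi}\Delta_B=W(X)-W(Y)$. Call $f$ \emph{$1$-Lipschitz} if $|f(x^B)-f(x)|\le1$ whenever $B$ is a block of a pair $(x,y)\in\Omega_e\times\Omega_e$.

\begin{prop}\label{prop:stein}
Let $Q$ be a probability measure with density $\varrho$ with respect to $P_e$. For every bounded $1$-Lipschitz function $f$,
\[
|E_Q[f]-E_e[f]|\le\frac12\,\bbE\Big[\sum_{B\in\Pi}|\varrho(X^B)-\varrho(X)|\Big].
\]
\end{prop}
\begin{proof}
Put $F(\eps):=f(X^\eps)-f(X^{-\eps})$ and $R(\eps):=\varrho(X^\eps)$. By independence and \eqref{eq:coins},
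\[
E_Q[f]-E_e[f]=\bbE\big[(f(X)-f(Y))\varrho(X)\big]=\bbE\big[E_\eps[FR]\big].
\]
Let $D_BF$ be half the difference between $F$ and $F$ with the sign $\eps_B$ reversed. Then $|D_BF|\le1$, and $E_\eps[F]=0$ because $F$ is odd. Reveal the signs one at a time. The martingale increments of $F$ and $R$ at the step of $B$ are conditional expectations of $D_BF$ and $D_BR$. By orthogonality of increments, $|E_\eps[FR]|\le\sum_BE_\eps|D_BR|$. Take expectations and use \eqref{eq:coins} once more.
\end{proof}

For bridges, a \emph{move} deletes $g_i^-$ jumps and inserts $g_i^+$ jumps of each type $i$, for some $g\in\cG$. Let $d_{W,1}$ be the supremum of the difference of expectations over bounded functions that change by at most one under a move. Let $\cG_+$ contain one element of each pair $\pm g$ in $\cG$, chosen so that $g^+\ne0$. We write $\lambda^g:=\prod_i\lambda_i^{g_i}$ and $(x)_u:=\prod_ix_i(x_i-1)\cdots(x_i-u_i+1)$.

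\begin{cor}\label{cor:distance}
For constant rates $\lambda,\mu\in(0,\infty)^m$ and every reachable endpoint $e$,
\[
d_{W,1}(P^\lambda_e,P^\mu_e)\le\sum_{g\in\cG_+}|\lambda^g-\mu^g|\;E^\mu_e\big[(N)_{g^-}\big].
\]
\end{cor}
\begin{proof}
Given $N$, the jump times are independent and uniform under both laws. Deleting uniformly chosen jumps and inserting uniform ones couples these conditional laws for $N=x$ and $N=x+g$ by one move. So it is enough to test bounded functions of $N$ that change by at most one under steps in $\cG$. By Lemma~\ref{lem:blocks}, such functions are $1$-Lipschitz in the model with $k$ sites per type. In that model the density of $P^\mu_{e,k}$ with respect to $P^\lambda_{e,k}$ is $\varrho(N)\propto\prod_i(\mu_i/\lambda_i)^{N_i}$.

We apply Proposition~\ref{prop:stein}. By Theorem~\ref{thm:switch}, the blocks changing $N(X)$ by $g$ and those changing it by $-g$ contribute equally. Let $n_g$ be the number of blocks of the second kind, for $g\in\cG_+$. These blocks are disjoint, and each contains $g_i^+$ sites of type $i$ occupied in $X$. Hence $n_g=0$ unless $N\ge g^+$, and $n_g\le N_i$ whenever $g_i>0$. It follows that $n_g\le(N)_{g^+}$. Since $\varrho(N-g)=\varrho(N)\lambda^g/\mu^g$, the bound of Proposition~\ref{prop:stein} is at most
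\[
\sum_{g\in\cG_+}\Big|1-\frac{\lambda^g}{\mu^g}\Big|\,E^\mu_{e,k}\big[(N)_{g^+}\big].
\]
Let $k\to\infty$ using \eqref{eq:limit}. Finally, the change of variable $x\mapsto x+g$ in the Poisson weights gives $E^\mu_e[(N)_{g^+}]=\mu^gE^\mu_e[(N)_{g^-}]$.
\end{proof}

\begin{remark}
For the nearest-neighbour walk on $\Z$ we have $\cG_+=\{(1,1)\}$, and the bound is $|\lambda_1\lambda_2-\mu_1\mu_2|$ for every endpoint. \citet{CCC} obtained this estimate for $e=0$ with the factor $9$.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:cube}}\label{app}
Write $Z(U):=E_\eps[\e^U]$. Fix the sets $A_\alpha$ and the numbers $u_\alpha:=\|U_\alpha\|_\infty$. For a set $I$ of indices, let $\cU(I)$ be the set of sums $\sum_\alpha V_\alpha$ in which $V_\alpha$ depends only on the signs in $A_\alpha\cap I$ and $\|V_\alpha\|_\infty\le u_\alpha$. It is convex and contains $0$. If $V\in\cU(I)$, then fixing $\eps_i=\pm1$ gives functions $V^{i,\pm}\in\cU(I\setminus\{i\})$. We prove by induction on $|I|$ that:
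\begin{enumerate}[label=(\alph*)]
\item $Z$ does not vanish on $\cU(I)$, and hence has a unique continuous logarithm there with $\log Z(0)=0$;
\item $|\log Z(V^{i,+})-\log Z(V^{i,-})|\le2/r$ for all $V\in\cU(I)$ and $i\in I$.
\end{enumerate}

For $I=\emptyset$ the functions are constant, and there is nothing to prove. Suppose that both claims hold for the proper subsets of $I$. Let $V\in\cU(I)$ and $i\in I$, and put $V_s:=(1-s)V^{i,-}+sV^{i,+}\in\cU(I\setminus\{i\})$ for $s\in[0,1]$. Then
\begin{equation}\label{eq:derivative}
\frac{\De}{\De s}\log Z(V_s)=\sum_{\alpha:\,i\in A_\alpha}\frac{E_\eps\big[(V^{i,+}_\alpha-V^{i,-}_\alpha)\,\e^{V_s}\big]}{Z(V_s)}.
\end{equation}

Fix $\alpha$ in this sum and set $A:=(A_\alpha\cap I)\setminus\{i\}$, so that $|A|\le r-1$. For $\omega\in\{\pm1\}^A$, let $Z_\omega$ be the value of $Z$ at the function obtained from $V_s$ by fixing the signs in $A$ to $\omega$. Changing one sign at a time and using (b) for proper subsets of $I$, we see that the numbers $\log Z_\omega$ differ pairwise by at most $2(r-1)/r<2$. So the $Z_\omega$ lie in a sector of opening $2$. Their average is $Z(V_s)$, and therefore
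\[
|Z(V_s)|\ge\cos(1)\,2^{-|A|}\sum_\omega|Z_\omega|\ge\frac12\,2^{-|A|}\sum_\omega|Z_\omega|.
\]
The function $V^{i,+}_\alpha-V^{i,-}_\alpha$ depends only on $\omega$ and is bounded by $2u_\alpha$. Thus the corresponding term of \eqref{eq:derivative} has modulus at most $4u_\alpha$, and the whole sum has modulus at most $2/r$. Integrating over $s$ gives (b).

Finally, $Z(V)$ is the average of the two non-zero numbers $Z(V^{i,\pm})$, whose arguments differ by at most $2/r<\pi$. This gives (a). The lemma is (a) for the set of all indices. \qed

\end{document}
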